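\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage{hyperref}

\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\def\bC{\mathbb{C}}
\def\bF{\mathbb{F}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\fA{\mathfrak{A}}
\def\fS{\mathfrak{S}}
\def\barM{\overline{\cM}}
\def\barH{\overline{\cH}}
\def\wt{\widetilde}
\def\eps{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Additive generators for the $\cH$-tautological ring: a counterexample and a correction}
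\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Lian's paper \textit{The $\cH$-tautological ring} asserts that this ring is spanned by pushforwards of monomials in $\psi$ and $\kappa$ classes along tautological morphisms, and that it is closed under pullback. We show that the first assertion is false, so that the theorem admits no proof at full strength. The counterexample has codimension zero and comes from covers of $\bP^1$ with four branch points. We then give a short proof of a corrected statement, in which projections are allowed and each generator carries one further factor, the pullback of a diagonal. For covers of genus zero curves, the corrected statement applies to Lian's ring itself and includes closure under pullback.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Tautological classes and Galois covers}

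The tautological ring of $\barM_{g,n}$ is spanned by boundary strata decorated with $\psi$ and $\kappa$ classes \cite[Appendix A]{gp}. In the same paper, Graber-Pandharipande showed that loci of branched covers can lie outside this ring. Schmitt-van Zelm \cite{svz} intersected loci of Galois covers with decorated strata, working on the stacks $\barH_{g,G,\xi}$ of pointed admissible $G$-covers (see also \cite{acv}), and proposed enlarging the tautological ring by such loci. Lian \cite{lian} introduced the following enlargement.

By a \textit{space} we mean a finite product of stacks $\barH_{g,G,\xi}$. A \textit{tautological morphism} is a composition of products of boundary, forgetful, restriction-corestriction, and diagonal maps; we recall these in \S\ref{recall}.

\begin{defn}\cite[Definition 1.1]{lian}\label{ring}
Consider the systems of $\bQ$-subalgebras of the Chow rings of all spaces which contain the $\psi$ and $\kappa$ classes and are preserved by pushforward along tautological morphisms. The smallest one is the \textbf{$\cH$-tautological ring} $R^*_{\cH}$.
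\end{defn}

For a space $\cX$, let $L^*(\cX)\subset R^*_\cH(\cX)$ be the linear span of the classes $\gamma_*(\theta)$, where $\gamma:\cZ\to\cX$ is tautological and $\theta$ is a monomial in the $\psi$ and $\kappa$ classes of the factors of $\cZ$. The main theorem of \cite{lian} (Theorems 1.2 and 5.1 there) asserts that $L^*=R^*_\cH$, and that $R^*_\cH$ is closed under pullback by tautological morphisms.

\subsection{A counterexample}

This paper began as an attempt to simplify the proof of that theorem. We do not give such a proof, because the statement is false.

\begin{thm}\label{counter}
There are stacks $\cB$ and $\cC$ of pointed admissible Galois covers of genus zero curves, of dimensions $0$ and $1$, and tautological morphisms $f_1,f_2:\cC\to\cB$, such that
\begin{enumerate}[(a)]
\item $(\id,f_1)_*(1)\cdot(\id,f_2)_*(1)\notin L^*(\cC\times\cB)$, and
\item $(f_1,f_2)^*\Delta_*(1)\notin L^*(\cC)$, where $\Delta:\cB\to\cB\times\cB$ is the diagonal.
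\end{enumerate}
Thus $L^*$ is closed neither under products nor under tautological pullbacks, and $L^*\ne R^*_\cH$.
\end{thm}

The argument of \cite[\S 5.1]{lian} intersects two compositions one basic morphism at a time. However, each step replaces a pair of basic morphisms by a pair of \textit{compositions}. For instance, the base change of a diagonal along a forgetful map is a diagonal followed by a new forgetful map. The procedure is not shown to terminate, and Theorem \ref{counter} shows that this gap cannot be filled. Our result does not contradict the pairwise intersection formulas of \cite[\S 4]{lian}, or the application to covers of elliptic curves in \cite[\S 6]{lian}.

Here is the idea. Let $S$ be a suitable large simple group. A point of $\cC$ gives two $S$-covers $X_1,X_2$ of $\bP^1$, branched over $(0,\infty,1)$ and $(0,\infty,\lambda)$. The class in (b) is the locally constant function recording whether $x\mapsto\lambda x$ identifies them. A class $\gamma_*(\theta)$, on the other hand, can compare $X_1$ and $X_2$ only inside one finite Galois cover, and $x\mapsto\lambda x$ has infinite order for very general $\lambda$. We will prove that $L^0(\cC)$ consists of the constant functions.

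\subsection{A corrected statement}

An \textit{extended morphism} is a composition of tautological morphisms and projections onto subproducts. Let $\wt R^*_\cH\supset R^*_\cH$ be the system obtained by using extended morphisms in Definition \ref{ring}. For extended morphisms $u,v:\cZ\to\cW$, define the \textit{coincidence class}
\[
[u=v]:=(u,v)^*\Delta_*(1)\in A^*(\cZ).
\]
We say that a space has \textit{genus zero} if each of its factors parametrizes covers of genus zero curves.

\begin{thm}\label{repair}\leavevmode
\begin{enumerate}[(a)]
\item The classes $\gamma_*(\theta\cdot[u=v])$, where $\gamma,u,v$ are extended morphisms with a common source and $\theta$ is a monomial in $\psi$ and $\kappa$ classes, span $\wt R^*_\cH$. This system is closed under pullback by extended morphisms.
\item If all spaces are required to have genus zero, the same statements hold for $R^*_\cH$, with tautological morphisms in place of extended ones.
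\end{enumerate}
\end{thm}

The factor $[u=v]$ cannot be omitted in either part, by Theorem \ref{constant} and Lemma \ref{nonconstant}. The proof of Theorem \ref{repair} is formal and computes no fiber products; it does not give an algorithm for evaluating coincidence classes.

\subsection{Earlier work}

The one deep input to Theorem \ref{counter} is the Guralnick-Thompson conjecture \cite{gt}, whose proof was completed by Frohardt-Magaard \cite{fm} and uses the classification of finite simple groups. The consequence that we need, Lemma \ref{stabilizer}, can also be deduced from the classification of Neftin-Zieve \cite[Theorem 1.1]{nz}; we derive it from \cite{fm} by the fixed point ratio method of \cite{gt}. Proposition \ref{wreath} is a ``large kernel'' statement, of the kind proved for compositions of polynomials by K\"onig-Neftin-Rosenberg \cite{knr}. Lemma \ref{lifting} is a variant for pointed branched covers of Turaev's enumeration of lifts of surface group homomorphisms \cite{turaev}, and the central products in its proof are the lifting invariants of Fried and Serre, see \cite{serre}. Theorem \ref{repair} rests on the usual calculus of correspondences \cite[\S 16.1]{fulton}.

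\subsection{Further directions}

We leave two questions open.
\begin{enumerate}
\item Is $R^*_\cH$ itself closed under pullback when targets of positive genus are allowed? This is the second assertion of Lian's theorem. By Theorem \ref{repair}, it would follow from the equality $R^*_\cH=\wt R^*_\cH$.
\item Is $L^*(\barM_{g,n})$ closed under products? Our example uses the disconnectedness of Hurwitz spaces.
\end{enumerate}

\subsection{Conventions}\label{conventions}

The ground field is $\bC$, and Chow groups have rational coefficients \cite{vistoli}. All spaces are smooth and proper, so the bivariant pullback of a class is its usual pullback in the Chow ring. We ignore empty spaces. We identify isomorphic groups, and we identify products which differ by the order of their factors or by factors $\barM_{0,3}=\Spec\bC$. These identifications can only enlarge $L^*$. Statement numbers in \cite{lian} refer to the arXiv version.

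\section{Admissible covers and the example}

\subsection{Admissible $G$-covers}\label{recall}

We follow \cite[\S 3]{svz}. Let $G$ be a finite group and $\xi=(h_1,\ldots,h_b)\in G^b$. The stack $\barH_{g,G,\xi}$ parametrizes admissible $G$-covers $X\to X/G$ of stable $b$-pointed curves, with $X$ connected of genus $g$, together with a distinguished point $p_i\in X$ with monodromy $h_i$ over the $i$-th marking. We say that the marked point $u\cdot p_i$, for $u\in G$, has \textit{label} $(i,u)$. The \textit{interior} is the dense open locus where $X$ is smooth.

These are smooth and proper Deligne-Mumford stacks. The target map $\delta:\barH_{g,G,\xi}\to\barM_{g',b}$ is flat, proper, and quasi-finite \cite[Theorem 3.7]{svz}, and it is \'etale on the interior. Each $\psi$ or $\kappa$ class is the pullback by $\delta$ of a rational class \cite[Lemma 3.9]{svz}. When $g'=0$, we write $\barH_{G,\xi}$. We also write $\xi$ for the image of $\xi$ in a quotient of $G$.

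Besides diagonals, the basic morphisms are the following.
\begin{itemize}
\item A \textit{forgetful map} forgets a marked orbit with trivial monodromy and stabilizes.
\item A \textit{restriction-corestriction map} is attached to subgroups $N\lhd K\subset G$. It sends $X$ to the $K/N$-cover $X/N\to X/K$, whose distinguished points are the images of the points with a fixed ordered list of labels. When $K=G$ and the labels are $(1,1),\ldots,(b,1)$, it is called a \textit{corestriction}.
\item A \textit{boundary map} is attached to a stable graph $\Lambda$ with a $G$-action reversing no edge, and with monodromy elements on its legs and half-edges. Its source is the product of stacks $\barH_{g(v),G_v,\xi_v}$, one for each orbit of vertices, where $G_v$ is the stabilizer of $v$. It glues translates of the given $G_v$-curves as prescribed by $\Lambda$.
\end{itemize}

\subsection{The group}

Let $r\ge3$ be odd, and put $S=\SL_2(\bF_{2^r})$ and $e=2^r-1$. We will take $r$ large in \S\ref{stab_section}. The group $S$ is nonabelian simple, is not alternating, and has trivial Schur multiplier \cite[V.25.7]{huppert}. For a generator $a$ of $\bF_{2^r}^\times$, set
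\[
s_1=\begin{pmatrix}0&a\\a^{-1}&0\end{pmatrix},\qquad
s_2=\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad
s_3=(s_1s_2)^{-1}=\begin{pmatrix}a^{-1}&a\\0&a\end{pmatrix}.
\]
These have orders $2,3,e$, and they generate $S$. Indeed, by Dickson's theorem \cite[II.8.27]{huppert}, a maximal subgroup of $S$ is a Borel subgroup, a dihedral group of order $2e$ or $2(e+2)$, or a copy of $\SL_2$ over a proper subfield. The first two have order prime to $3$, and the last two contain no element of order $e$.

\subsection{The spaces $\cB$ and $\cC$}

From now on $G=S\times S$, and
\[
\cB=\barH_{S,(s_1,s_2,s_3)},\qquad
\cC=\barH_{G,((s_1,s_1),(s_2,s_2),(s_3,1),(1,s_3))}.
\]
Write $\lambda:\cC\to\barM_{0,4}$ for the target map. On the interior, we place the four branch points at $0,\infty,1,\lambda$. Since $S$ and $G$ have trivial center, the points of $\cB$ and the interior points of $\cC$ have no automorphisms. In particular, $\cB$ is a finite set.

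Let $f_1:\cC\to\cB$ corestrict to the first factor of $G$ and forget the fourth orbit. Let $f_2$ corestrict to the second factor, exchange the last two markings, and forget the last orbit. Both are tautological. The class $[f_1=f_2]\in A^0(\cC)$ is the characteristic function of the open and closed locus where $f_1$ and $f_2$ agree.

\begin{lem}\label{nonconstant}
The class $[f_1=f_2]$ is not a multiple of $1$.
\end{lem}

\begin{proof}
The triple $(s_1,s_2,s_3)$ defines a connected $S$-cover of $\bP^1$. The centralizer of $s_1$ has order $2^r$, so there are $2^{r-1}$ choices for its first distinguished point. As the cover has no automorphisms, they give distinct points of $\cB$. Thus $\#\cB>1$.

It now suffices to show that $(f_1,f_2):\cC\to\cB\times\cB$ is surjective. Given $X_1,X_2\in\cB$, place their branch points at $(0,\infty,1)$ and $(0,\infty,\lambda)$, and let $Y$ be the normalization of $X_1\times_{\bP^1}X_2$. Its monodromy group is a subgroup of $S\times S$ which surjects onto both factors and meets $S\times1$ nontrivially. Since $S$ is simple, it is all of $G$, and $Y$ is connected. Lifting the distinguished points gives a point of $\cC$ over $(X_1,X_2)$.
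\end{proof}

\section{Monodromy}

For a connected Galois cover $X\to\bP^1$ of degree $n$ with branching indices $e_i$, put
\[
\mu(X)=\frac{2g(X)-2}{n}=-2+\sum_i\left(1-\frac1{e_i}\right).
\]
If the Galois group is neither solvable nor $\fA_5$, then $g(X)\ge2$, and Hurwitz's bound gives $\mu(X)\ge1/42$.

\subsection{Point stabilizers of rational functions}\label{stab_section}

Call a finite group \textbf{$c$-small} if each of its composition factors is cyclic, alternating, or of order at most $c$. This property passes to normal subgroups, quotients, and extensions. We use three known results.

\begin{itemize}
\item (Frohardt-Magaard \cite{fm}.) There is a $c$ such that the monodromy group of every nonconstant map $\bP^1\to\bP^1$ is $c$-small.
\item (O'Nan-Scott, see \cite{lps}.) Let $\Gamma$ be a finite primitive group with socle $N=J^m$, where $J$ is simple. Then either a point stabilizer $N_x$ is a possibly trivial direct power of $J$, or $\Gamma$ is a subgroup of $A\wr\fS_m$ in its product action on $\Sigma^m$, where $m\ge1$ and $A$ is an almost simple primitive group on $\Sigma$ with socle $J$.
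\item (Jordan, see \cite[\S 3.3]{dm}.) There is an $n_0$ such that, for $n\ge n_0$, a primitive subgroup of $\fS_n$ with a nontrivial element moving at most $12$ letters contains $\fA_n$.
\end{itemize}
Fix such constants with $n_0\ge88$ and $c\ge n_0!$.

\begin{lem}\label{stabilizer}
If $\Gamma$ is the monodromy group of a nonconstant map $\beta:\bP^1\to\bP^1$, then its point stabilizer $\Gamma_x$ is $c$-small.
\end{lem}

\begin{proof}
Choose a chain $\Gamma=\Gamma_0\supset\cdots\supset\Gamma_k=\Gamma_x$ with each group maximal in the previous one. By L\"uroth's theorem, $\Gamma_i$ acts on $\Gamma_i/\Gamma_{i+1}$ through the primitive monodromy group of a rational function. The group $\Gamma_{i+1}$ surjects onto a point stabilizer of that group, with kernel normal in $\Gamma_i$. As $\Gamma_0$ is $c$-small, induction on $i$ reduces us to the case where $\Gamma$ is primitive.

Since $\Gamma_x/N_x\cong\Gamma/N$, it is enough to treat $N_x$. In the first O'Nan-Scott case there is nothing to prove. In the second, $N_x\cong(J_\sigma)^m$ for $\sigma\in\Sigma$, and we may assume that $\#J>c$. Then $J=\fA_n$ with $n\ge n_0$, and $A$ is $\fA_n$ or $\fS_n$. If the maximal subgroup $A_\sigma$ is intransitive or imprimitive on the $n$ letters, it is the full stabilizer in $A$ of a subset or a partition. Its composition factors, and those of its normal subgroup $J_\sigma$, are then cyclic or alternating. It remains to exclude the case where $A_\sigma$ is primitive on the letters.

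Let $1\ne g\in A$, and number the letters so that $g(1)=2$. For $4\le k\le88$, let $g_k$ be the conjugate of $g$ by the $3$-cycle $(2\,k\,3)$, so that $g_k(1)=k$. For $k\ne l$, the element $g_k^{-1}g_l$ is nontrivial and is a product of four $3$-cycles. By Jordan's theorem, it fixes no point of $\Sigma$. Thus $85$ conjugates of $g$ have disjoint fixed sets, and $g$ fixes at most $1/85$ of $\Sigma$. An element of $A\wr\fS_m$ outside $A^m$ fixes at most a fraction $1/\#\Sigma\le1/n$ of $\Sigma^m$. Hence every nontrivial element of $\Gamma$ fixes at most $d/85$ points, where $d=\deg\beta$.

By Burnside's lemma, a branch cycle of order $e_i$ has at most $d/e_i+(1-1/e_i)d/85$ cycles. The Riemann-Hurwitz formula for $\beta$ and Hurwitz's bound for its Galois closure now give
\[
2d-2\ \ge\ \frac{84d}{85}\sum_i\left(1-\frac1{e_i}\right)\ \ge\ \frac{84d}{85}\left(2+\frac1{42}\right)=2d,
\]
a contradiction.
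\end{proof}

We now fix $r$ with $\#S>c$. Then $S$ is not a quotient of any such $\Gamma_x$.

\subsection{Composition with a rational function}

\begin{prop}\label{wreath}
Let $Y\to\bP^1$ be an interior point of $\cC$ such that $\lambda(Y)$ is not a root of unity, and let $\beta:\bP^1\to\bP^1$ have degree $d\ge1$. Let $Q$ be the monodromy group of $Y\to\bP^1\xrightarrow{\beta}\bP^1$, and let $\Gamma$ be that of $\beta$. Then $M=\ker(Q\to\Gamma)$ is isomorphic to $S^{2d}$.
\end{prop}

\begin{proof}
Let $T$ be the Galois closure of the composition. Let $K\subset Q$ be the subgroup of index $d$ for which $T/K$ is the source of $\beta$, so that $M$ is the intersection of the conjugates of $K$. The cover $Y$ corresponds to a surjection $(\rho_1,\rho_2):K\to S\times S$. Put $X_j=T/\ker\rho_j$ and $M_j=M\cap\ker\rho_j$. By Lemma \ref{stabilizer}, $\rho_j$ does not factor through $K/M=\Gamma_x$. Since $S$ is simple, $\rho_j$ induces an isomorphism $M/M_j\cong S$.

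\textit{The normalizer $K'$ of $M_j$ in $Q$ is $K$.} Clearly $K\subset K'$. Conjugation on $M/M_j$ defines $\rho':K'\to\Aut(S)$, which extends $\rho_j$ when $S$ is viewed as its group of inner automorphisms. The curve $X'=T/\ker\rho'$ is a Galois cover of $T/K'\cong\bP^1$ whose group contains $S$, so $\mu(X')>0$. One of its branching indices is a multiple of $e$, because this is true of $X_j$ and $\rho'$ extends $\rho_j$. As $\mu(X')>0$, there are either at least three other branch points, or two others whose indices are not both $2$. Therefore
\[
\mu(X')\ \ge\ -2+\frac12+\frac23+\left(1-\frac1e\right)=\mu(X_j)>0.
\]
On the other hand, the Riemann-Hurwitz formula for $X_j\to X'$ gives $\mu(X_j)\ge[K':K]\,\mu(X')$. Hence $K'=K$.

\textit{The groups $M_1$ and $M_2$ are not conjugate in $Q$.} Suppose that $uM_1u^{-1}=M_2$. Then $u$ normalizes $K$, by the previous step. It conjugates $\ker\rho_1$ to $\ker\rho_2$, since $\ker\rho_j$ is the kernel of the action of $K$ on $M/M_j$. So $u$ induces an automorphism of finite order of $T/K=\bP^1$ which lifts to an isomorphism $X_1\to X_2$. The indices $2,3,e$ are distinct, so this automorphism sends $(0,\infty,1)$ to $(0,\infty,\lambda)$. It is therefore $x\mapsto\lambda x$, which has infinite order. This is a contradiction.

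The conjugates of $M_1$ and $M_2$ are thus $2d$ distinct normal subgroups of $M$ with quotient $S$. As $S$ is nonabelian simple, the resulting map $M\to S^{2d}$ is surjective. Its kernel is normal in $Q$ and lies in $\ker(\rho_1,\rho_2)$, so it is trivial because $T$ is the Galois closure.
\end{proof}

\subsection{Counting lifts}

A tautological morphism may involve groups larger than $Q$. The next lemma shows that they detect nothing more. For a finite group $H$ and $\xi=(h_1,\ldots,h_b)\in H^b$, put
\[
P(H,\xi)=\left\{t\in H^b:\ (t_1h_1t_1^{-1})\cdots(t_bh_bt_b^{-1})=1\right\},
\]
and let $P^\circ(H,\xi)$ be the subset where the elements $t_ih_it_i^{-1}$ generate $H$.

\begin{lem}\label{lifting}
Let $H\to Q$ be a surjection of finite groups, and let $M\lhd Q$ be perfect with trivial Schur multiplier. If $t,t'\in P^\circ(Q,\xi)$ have the same image in $(Q/M)^b$, then they have equally many preimages in $P^\circ(H,\xi)$.
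\end{lem}

\begin{proof}
We first count preimages in $P(H,\xi)$. Let $N$ be the kernel of $H\to Q$, and let $Z$ be the centralizer of $N$ in $\bC[H]$. The algebra $Z$ is graded by $Q$, and $Q$ acts on it by conjugation, written $z\mapsto{}^uz$. Put $z_i=\sum_{n\in N}nh_in^{-1}\in Z$. The number of preimages of $t$ is the coefficient of $1\in H$ in
\[
\Pi(t)={}^{t_1}z_1\cdots{}^{t_b}z_b.
\]
We show that $\eta\Pi(t)=\eta\Pi(t')$ for every primitive central idempotent $\eta$ of $\bC[N]$. Note that $\eta$ is central in $Z$.

If $z\in Z$ has degree $u$, then $\eta z=z\eta={}^u\eta\,z$, so $\eta z=0$ unless ${}^u\eta=\eta$. In both $\Pi(t)$ and $\Pi(t')$, the degrees of the factors generate $Q$. Hence both sides vanish unless $\eta$ is $Q$-invariant, which we now assume. We may also assume that every $\eta z_i$ is nonzero.

By the Skolem-Noether theorem, each $h\in H$ acts on the matrix algebra $\eta\bC[N]$ as conjugation by a unit $n_h$ of that algebra. Then $n_h^{-1}h$ is a homogeneous unit of $\eta Z$. So each graded piece of $\eta Z$ contains a unit, and is one-dimensional because the piece of degree $1$ is $\bC\eta$. The nonzero homogeneous elements of $\eta Z$ thus form a central extension
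\[
1\to\bC^\times\to\wt Q\to Q\to1.
\]
Since $n_h$ commutes with $Z$, an element of $Q$ acts on $\wt Q$ as conjugation by any of its lifts. By the hypothesis on $M$, the extension splits uniquely over $M$. The image $\wt M$ of the splitting is normal in $\wt Q$, by uniqueness. Now $\eta\Pi(t)$ and $\eta\Pi(t')$ lie in $\bC^\times$ and agree in $\wt Q/\wt M$. As $\bC^\times\cap\wt M=1$, they are equal.

It remains to impose generation. Let $H'\subset H$ be a subgroup surjecting onto $Q$, and choose representatives in $N$ for the cosets $H'\backslash H$. Each lift of $t_i$ is uniquely $u_in_i$, with $u_i\in H'$ a lift of $t_i$ and $n_i$ a representative. So the number of preimages $\wt t\in P(H,\xi)$ with all $\wt t_ih_i\wt t_i^{-1}\in H'$ is a sum, over the tuples $(n_i)$ with all $n_ih_in_i^{-1}\in H'$, of the number of preimages of $t$ in $P(H',(n_ih_in_i^{-1})_i)$. By the first part, this is the same for $t$ and $t'$. M\"obius inversion over the subgroups $H'$ completes the proof.
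\end{proof}

\section{Tautological morphisms to $\cC$}

In this section, we identify morphisms of spaces which agree on closed points, or equivalently on interior closed points. They induce the same map of coarse spaces, and hence the same pushforward on rational Chow groups.

\subsection{Elementary morphisms}

\begin{defn}
A morphism $\eps:\barH_{H,\xi}\to\cC$ is \textbf{elementary} if it is a restriction-corestriction map followed by forgetful maps.
\end{defn}

Such a morphism is specified by a subgroup $K\subset H$, a surjection $\rho:K\to G$, and four labels. It sends $T$ to the cover $T/\ker\rho\to T/K$, distinguishes the images of the four labelled points, forgets all other marked orbits, and stabilizes.

\begin{lem}\label{elementary}
An extended morphism $\gamma:\cZ\to\cC$ either has image in the boundary of $\cC$, or is the projection to one factor of $\cZ$ followed by an elementary morphism.
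\end{lem}

\begin{proof}
The identity of $\cC$ is elementary. We check that the conclusion survives precomposition with a projection or a product of basic morphisms. Morphisms into the boundary, projections, and diagonals cause no difficulty. So it suffices to precompose an elementary $\eps$, with data $K,\rho$, with a single forgetful, restriction-corestriction, or boundary map. In the first case $K$ and $\rho$ are unchanged. In the second, we replace $K$ by its preimage and pull back $\rho$. In both cases the four labels determine labels on the new source, and the composition is elementary.

Consider the boundary map of an $H$-graph $\Lambda$, and put $N=\ker\rho$. An interior point of its source gives a curve $T$ glued from smooth curves $T_v$ according to $\Lambda$. The curve $T/N$ has dual graph $\Lambda/N$ and normalized components $T_v/(N\cap H_v)$, whose genera are determined by $\Lambda$ through the Riemann-Hurwitz formula. Consequently, the components contracted by $\eps$, and the special points to which the four distinguished points are sent, depend on $\Lambda$ but not on $T$.

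If $\eps(T)$ is singular, the composition therefore lands in the boundary. Otherwise exactly one component survives. It is $G$-invariant, and has the form $T_v/(N\cap H_v)$ for a vertex $v$ independent of $T$. Thus $\rho(K\cap H_v)=G$, and $\eps(T)$ is the cover
\[
T_v/(N\cap H_v)\to T_v/(K\cap H_v),
\]
pointed by the images of four fixed legs or half-edges at $v$. Up to conjugation by a fixed element of $H$, the $H_v$-curve $T_v$ is one factor of the source of the boundary map. The composition is an elementary morphism from that factor.
\end{proof}

\subsection{Fibers of elementary morphisms}\label{fibers}

Fix an elementary morphism $\eps$ with data $H,\xi,K,\rho$. Put
\[
E=(\ker\rho)\backslash H,\qquad\Omega=K\backslash H,\qquad d=\#\Omega.
\]
The group $G$ acts freely on $E$ on the left, with quotient $\Omega$. Let $Q$ and $\Gamma$ be the quotients of $H$ which act faithfully, by right multiplication, on $E$ and $\Omega$. Let $\chi:\barH_{H,\xi}\to\barH_{\Gamma,\xi}$ be the corestriction. The cover $\chi(T)$ determines the map $\beta:T/K\to T/H$ together with the four marked points of $T/K$. Hence $\lambda\circ\eps=\lambda'\circ\chi$ for a morphism $\lambda':\barH_{\Gamma,\xi}\to\barM_{0,4}$.

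\begin{prop}\label{equidistribution}
Let $w$ be an interior point of $\barH_{\Gamma,\xi}$ such that $\lambda'(w)$ is not a root of unity. Then
\[
n(w,Y)=\sum_{\chi(T)\cong w,\ \eps(T)\cong Y}\frac1{\#\Aut(T)}
\]
is the same for all $Y\in\cC$ with $\lambda(Y)=\lambda'(w)$.
\end{prop}

\begin{proof}
Let $q_1,\ldots,q_b\in\bP^1$ be the marked points of the target of $w$. Choose small disjoint discs $D_i$ about them, points $q_i'\in\partial D_i$, a base point $q_0'$, and paths from $q_0'$ to the $q_i'$ giving standard loops with product $1$.

A \textit{framing} of a pointed $H$-cover $T$ of this curve is a choice of points $\tau_i$ over $q_i'$, for $0\le i\le b$, such that for $i\ge1$ the points $\tau_i$ and $p_i$ lie in the same component over $D_i$. The lift of the $i$-th path starting at $\tau_0$ ends at $t_i\tau_i$ for a unique $t_i\in H$. This identifies isomorphism classes of framed connected covers with $P^\circ(H,\xi)$, compatibly with corestriction. Every $T$ has $\#H\cdot\prod_i\ord(h_i)$ framings, on which $\Aut(T)$ acts freely. It is therefore enough to fix a framing $\bar t\in P^\circ(\Gamma,\xi)$ of $w$, and to show that the number of elements of $P^\circ(H,\xi)$ over $\bar t$ which yield $Y$ is independent of $Y$.

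We may assume that some element of $P^\circ(H,\xi)$ lies over $\bar t$. Proposition \ref{wreath}, applied to the cover that it yields, shows that $M=\ker(Q\to\Gamma)$ is isomorphic to $S^{2d}$. This has two consequences. First, $\#M=(\#G)^d$, so $Q$ consists of \textit{all} $G$-equivariant permutations of $E$ which induce an element of $\Gamma$ on $\Omega$. Second, $M$ is perfect and has trivial Schur multiplier, by the K\"unneth formula. By Lemma \ref{lifting}, all elements of $P^\circ(Q,\xi)$ over $\bar t$ have equally many preimages in $P^\circ(H,\xi)$. Since $\eps$ factors through the corestriction to $Q$, we may assume that $H=Q$.

Given $Y$, consider the composition $Y\to\bP^1\xrightarrow{\beta}\bP^1$, which is unramified away from the $q_i$. A \textit{trivialization} of $Y$ is a collection of $G$-equivariant bijections from $E$ to the fibers of this composition over $q_0',\ldots,q_b'$, such that:
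\begin{enumerate}[(i)]
\item they lift the bijections from $\Omega$ to the fibers of $\beta$ given by $\bar t$;
\item the monodromy around $\partial D_i$ is right multiplication by $h_i$; and
\item if $(i,u)$ is one of the four labels defining $\eps$, then the point over $q_i'$ given by the coset of $u$ lies in the same component over $D_i$ as the corresponding distinguished point of $Y$.
\end{enumerate}
A framed cover over $\bar t$ which yields $Y$ gives a trivialization, sending the coset of $u$ to the image of $u\tau_i$. Conversely, given a trivialization, transport along the $i$-th path is a $G$-equivariant permutation of $E$ lifting $\bar t_i$, so it is an element $t_i\in Q$. By (ii), we have $t\in P(Q,\xi)$, and the elements $t_ih_it_i^{-1}$ generate the monodromy group of the composition. By Proposition \ref{wreath}, now applied to $Y$, this group has order $(\#G)^d\cdot\#\Gamma=\#Q$. Thus $t\in P^\circ(Q,\xi)$, and by (iii) it yields the pointed cover $Y$. As $Y$ has no automorphisms, these constructions are inverse bijections.

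Finally, the number of trivializations depends only on the restriction of the pointed $G$-cover $Y$ to $\beta^{-1}(\{q_0'\}\cup D_1\cup\cdots\cup D_b)$. This set is a disjoint union of points and discs, and each disc contains at most one of the four branch points. Over a component containing none, $Y$ is trivial. Over a disc containing one, $Y$ and its distinguished point are determined up to isomorphism by the monodromy element in the definition of $\cC$. So the restriction is the same for all $Y$.
\end{proof}

\section{Additive structure}

\subsection{Failure of the proposed generators}

\begin{thm}\label{constant}
Let $\gamma:\cZ\to\cC$ be an extended morphism, and let $\theta$ be a monomial in $\psi$ and $\kappa$ classes with $\gamma_*(\theta)\in A^0(\cC)$. Then $\gamma_*(\theta)\in\bQ\cdot1$.
\end{thm}

\begin{proof}
If $\gamma$ lands in the boundary, which is finite, then $\gamma_*(\theta)=0$. The pushforward of a monomial along a projection is a rational multiple of a monomial. By Lemma \ref{elementary}, we may therefore assume that $\gamma=\eps$ is elementary. We use the notation of \S\ref{fibers}. Since $\theta$ is pulled back from $\barM_{0,b}$, we can write $\theta=\chi^*\theta'$.

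Choose $\lambda_0\in\cM_{0,4}$ which is not a root of unity, such that $\lambda\circ\eps$ and $\lambda'$ are smooth over $\lambda_0$ and no component of their fibers lies in the boundary. The last two conditions exclude only finitely many values. Every component of $\cC$ contains a point $Y$ over $\lambda_0$, and its coefficient in $\eps_*(\theta)$ is
\[
\int_{\eps^{-1}(Y)}\theta=\int\theta'\cap\chi_*[\eps^{-1}(Y)].
\]
The map $\chi$ is proper and quasi-finite, and is \'etale on the interior. Hence $\chi_*[\eps^{-1}(Y)]$ is the sum of the components of $\lambda'^{-1}(\lambda_0)$, each with multiplicity $\#\Aut(w)\cdot n(w,Y)$, where $w$ is a general point of that component. By Proposition \ref{equidistribution}, this cycle is independent of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Part (b) follows from Theorem \ref{constant} and Lemma \ref{nonconstant}. For (a), the morphisms $(\id,f_j)=(\id\times f_j)\circ\Delta$ are tautological, so both factors lie in $L^0(\cC\times\cB)$ and their product lies in $R^0_\cH(\cC\times\cB)$. The factors are the characteristic functions of the graphs of $f_1$ and $f_2$, so the product pushes forward to $[f_1=f_2]$ on $\cC$. If the product belonged to $L^0(\cC\times\cB)$, this pushforward would be constant by Theorem \ref{constant}, contradicting Lemma \ref{nonconstant}.
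\end{proof}

\subsection{Corrected generators}

\begin{proof}[Proof of Theorem \ref{repair}]
(a) Extended morphisms are closed under composition, products, and pairing $(u,u')=(u\times u')\circ\Delta$. Coincidence classes satisfy
\begin{equation}\label{coincidence}
h^*[u=v]=[uh=vh],\qquad [u=v]\cdot[u'=v']=[(u,u')=(v,v')].
\end{equation}
For $h:\cX'\to\cX$, the class of the graph of $h$ is $(\id,h)_*(1)=(h\times\id)^*\Delta_*(1)$. The projection formula gives, for $\alpha\in A^*(\cX)$,
\begin{equation}\label{graph}
h^*\alpha=\pr_{1*}\bigl((\id,h)_*(1)\cdot\pr_2^*\alpha\bigr).
\end{equation}
For $\gamma:\cZ\to\cX$ and $\alpha\in A^*(\cZ)$, the projection formula for $\id\times\gamma$ then gives
\begin{equation}\label{exchange}
h^*\gamma_*\alpha=\pr_{1*}\bigl([h\pr_1=\gamma\pr_2]\cdot\pr_2^*\alpha\bigr),
\end{equation}
where the product is taken on $\cX'\times\cZ$.

Let $V^*$ be the span of the classes $\gamma_*(\theta\cdot[u=v])$. It contains all monomials, as we may take the target of $u$ and $v$ to be a point. It is closed under extended pushforwards and exterior products. By \eqref{exchange} and \eqref{coincidence}, it is closed under extended pullbacks, since $\pr_2^*\theta$ is again a monomial. Pulling back exterior products along diagonals shows that it is a system of subalgebras. Hence $\wt R^*_\cH\subset V^*$.

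Conversely, consider the classes $\alpha$ such that $1_{\cX'}\times\alpha\in\wt R^*_\cH$ for every space $\cX'$. They form a system of subalgebras which contains the $\psi$ and $\kappa$ classes and is closed under extended pushforwards. By minimality, $\wt R^*_\cH$ is closed under pullback by projections, and so under all extended pullbacks by \eqref{graph}. It therefore contains the coincidence classes, and $V^*\subset\wt R^*_\cH$.

(b) If the target of a basic morphism has genus zero, so does its source, because components and finite quotients of genus zero nodal curves have genus zero. Thus $R^*_\cH$ is unchanged on genus zero spaces if Definition \ref{ring} is restricted to those spaces. Moreover, $\barH_{H,\xi}\to\barM_{0,b}\to\barM_{0,3}$ is tautological, so projections from genus zero spaces are tautological under the conventions of \S\ref{conventions}. The proof of (a), restricted to genus zero spaces, now proves (b).
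\end{proof}

\end{document}
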